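\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\db}{\overline\partial}

\title{Coherence of algebras of bounded analytic functions on plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1976, McVoy and Rubel proved that the Banach algebra $H^\infty(\D)$ is a coherent ring. We shall show that their theorem does not extend to all plane domains, or even to all Denjoy domains. Indeed, if a bounded domain $\Omega$ has an essential boundary point at which Melnikov's series converges, then $H^\infty(\Omega)$ has two principal ideals whose intersection is not countably generated. We shall also give an exact criterion when $\Omega$ is the unit disc with a sequence of sufficiently small discs, tending to the boundary, removed: $H^\infty(\Omega)$ is coherent if and only if the centres form a finite union of interpolating sequences.

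(2020) Subject classification: Primary 46J15; Secondary 30H05, 46J20.
\end{abstract}

\section{Introduction}

\subsection{Notation}
We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and set $\D=D(0,1)$ and $\T=\partial\D$. The Riemann sphere is $\widehat\C$, area measure is $dA$, and $Z$ is the coordinate function. Vectors in $\C^m$ have the Euclidean norm, and matrices have the operator norm.

Throughout, $\Omega$ is a bounded domain in $\C$ and $A=H^\infty(\Omega)$ is the algebra of bounded analytic functions on $\Omega$, with the uniform norm $\|\cdot\|$. We abbreviate $H^\infty(\D)$ to $H$; the Hardy space of $\D$ is $H^2$. A point $\xi\in\partial\Omega$ is \emph{essential} if some member of $A$ has no analytic extension to a neighbourhood of $\xi$.

A commutative, unital ring $R$ is \emph{coherent} if, for all $f_1,\dots,f_n\in R$, the \emph{module of relations}
\[
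\{(s_1,\dots,s_n)\in R^n: f_1s_1+\cdots+f_ns_n=0\}
\]
is finitely generated. In such a ring each ideal $fR\cap gR$ is finitely generated, being an image of the module of relations of $f$ and $g$.

For an arc $L\subset\T$ of normalized length $|L|$, set
$Q(L)=\{t\xi:\xi\in L,\ 1-|L|\leq t<1\}$. A sequence $(a_j)$ of distinct points of $\D$ is a \emph{Carleson sequence} if there is a constant $C$ such that
\[
\sum_{a_j\in Q(L)}(1-|a_j|)\leq C|L|
\]
for each dyadic arc $L$. It is equivalent to require that $\sum(1-|a_j|^2)|g(a_j)|^2\leq C'\|g\|_2^2$ for $g\in H^2$, or that $(a_j)$ be a finite union of interpolating sequences; see \cite{DS,G}.

\subsection{Coherent algebras of analytic functions}
Our starting point is the following result of McVoy and Rubel \cite{MR}.

\begin{theorem}\label{MR}
The algebra $H^\infty(\D)$ is coherent. The disc algebra is not coherent.\qed
\end{theorem}

The negative half of this theorem has been extended to many algebras of analytic functions that are continuous up to the boundary; see \cite{Mo,MS}. Amar \cite{Am} showed that $H^\infty$ of the ball or polydisc in $\C^n$ is not coherent when $n\geq3$. These results leave the following question, to which we know of no earlier answer.

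\medskip
\noindent{\bf Question} {\it Is $H^\infty(\Omega)$ coherent for every plane domain $\Omega$?}
\medskip

We shall see that it is not. In \S2 we obtain an obstruction which applies to every bounded domain (Theorem \ref{main}), together with explicit counter-examples. In \S3 we determine exactly when coherence holds for a disc with small holes (Theorem \ref{holes}); this also gives infinitely connected domains to which the first half of Theorem \ref{MR} does extend. The domains in our examples are of the kinds studied by Zalcman \cite{Za} and Behrens \cite{Be}, and we follow these authors in decomposing functions by Cauchy's formula.

\section{The general case}

\subsection{Distinguished boundary points}
Let $\varphi$ be a character on $A$, with kernel $M$. Define
\[
u(z)=\sup\{|f(z)|:f\in M,\ \|f\|\leq1\}\quad(z\in\Omega),
\]
and set $u=1$ on $\C\setminus\Omega$. Then $u$ is continuous on $\Omega$, and
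\begin{equation}\label{near}
|f(z)-\varphi(f)|\leq2\|f\|\,u(z)\quad(f\in A,\ z\in\Omega).
\end{equation}
We call $\xi\in\partial\Omega$ \emph{distinguished} if $\varphi$ can be chosen so that
\[
\eta(r):=\frac1{\pi r^2}\int_{D(\xi,r)}u\,dA\to0\quad\text{as }r\to0.
\]

The next result is due to Gamelin and Garnett \cite{GG}, who built on theorems of Melnikov and Browder. Here $\gamma$ denotes analytic capacity. The result is needed only for Corollary \ref{mel}.

\begin{theorem}\label{GG}
Let $\xi\in\partial\Omega$, and suppose that Melnikov's series
\begin{equation}\label{series}
\sum_{n=1}^\infty2^n\gamma\big(\{z:2^{-n-1}\leq|z-\xi|\leq2^{-n}\}\setminus\Omega\big)
\end{equation}
converges. Then there is a character $\varphi$ on $A$ such that, for each $\delta>0$, the points of $\Omega$ whose evaluation functionals are within $\delta$ of $\varphi$ in norm form a set of full area density at $\xi$. In particular, $\xi$ is distinguished.\qed
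\end{theorem}

In the next three lemmas we suppose that $0$ is a distinguished boundary point, with associated $\varphi$, $M$, $u$, and $\eta$. Note that there are $z_n\in\Omega$ with $z_n\to0$ and $u(z_n)\to0$, and so $\varphi(f)=\lim f(z_n)$ for $f\in A$.

Let $\psi\in A$ be non-constant, with $\|\psi\|\leq1$. Then $|\varphi(\psi)|<1$, for otherwise (\ref{near}), applied to the powers of $\psi$, would give $u\geq1/2$ on $\Omega$. Thus
\begin{equation}\label{mob}
\psi^\circ:=\frac{\psi-\varphi(\psi)}{1-\overline{\varphi(\psi)}\,\psi}
\end{equation}
belongs to the closed unit ball of $M$, and $|\psi^\circ|\to1$ as $|\psi|\to1$.

The first lemma is a form of Fisher's theorem \cite{Fi} that the Ahlfors function has modulus one on the \v Silov boundary. We include a proof.

\begin{lemma}\label{inner}
There exists $G\in M$ such that $\|Gg\|=\|g\|$ for each $g\in A$.
\end{lemma}

\begin{proof}
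Fix $p\in\Omega$, and let $\psi$ maximize $|\psi'(p)|$ subject to $\|\psi\|\leq1$ and $\psi(p)=0$. Take $c\in(0,1)$, set $S=\{|\psi|>c\}$, and write $|g|_S=\sup_S|g|$.

We \emph{claim} that $|g(p)|\leq|g|_S$ for $g\in A$. If not, then, by taking powers, we find $g$ with $g(p)=1$ and $|g|_S\leq1/2$. For small $t>0$, the function $\psi(1+tg)/(1+t/2)$ has norm at most $1$ and a larger derivative at $p$ than $\psi$, a contradiction.

Hence there is a bounded linear functional $\Lambda$ on $\ell^\infty(S)$ with $\Lambda(g)=g(p)$ for $g\in A$. Let $V$ be the component of $\{|\psi|<c\}$ that contains $p$, and set $q_a=(Z-p)/(Z-a)\in\ell^\infty(S)$ for $a\in V$. The function $a\mapsto\Lambda(q_a)$ is analytic and equals $1$ at $p$, so it is non-zero on a dense subset of $V$. Since $(g-g(a))q_a$ belongs to $A$ and vanishes at $p$, we have $g(a)\Lambda(q_a)=\Lambda(gq_a)$. Thus $|g(a)|\leq C_a|g|_S$ for $a$ in this dense subset, with $C_a$ independent of $g$. By taking powers again, we see that $|g|\leq|g|_S$ on $V$.

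Set $G=\psi^\circ$. Then $|g|\leq\|Gg\|/\inf_S|G|$ on $V$. As $c\to1$, the sets $V$ exhaust $\Omega$ and $\inf_S|G|\to1$. The result follows.
\end{proof}

We shall use Vitushkin's localization operator. Fix a smooth function $\chi:\C\to[0,1]$ with compact support in $\D$ such that $\chi=1$ on $D(0,1/2)$ and $|\db\chi|\leq2$, and set $\chi_r(z)=\chi(z/r)$. For $f\in A$, extended by zero to $\C$, define
\[
E_rf(z)=\frac1\pi\int\frac{f(\zeta)\,\db\chi_r(\zeta)}{\zeta-z}\,dA(\zeta),\qquad T_rf=\chi_rf+E_rf.
\]
The function $E_rf$ is bounded and continuous, and $\db E_rf=-f\,\db\chi_r$. Hence $T_rf$ is analytic on $\Omega$ and on $\widehat\C\setminus\operatorname{supp}\chi_r$. Further, $E_rf$ is analytic on $D(0,r/2)$, and so $f-T_rf$ extends analytically to that disc.

\begin{lemma}\label{local}
For $f\in M$, set $L_rf=T_rf-E_rf(0)$. Then $L_rf\in M$, and
\[
|L_rf-\chi_rf|(z)\leq8\sqrt{\eta(r)}\,\|f\|\min\{1,2|z|/r\}\quad(z\in\Omega).
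\]
\end{lemma}

\begin{proof}
We have $\varphi(T_rf)=\lim T_rf(z_n)=E_rf(0)$, and so $L_rf\in M$. Since $0\leq u\leq1$, the integral of $u(\zeta)/|\zeta-z|$ over $D(0,r)$ is at most that of $1/|\zeta-z|$ over $D(z,r\sqrt{\eta(r)})$, which is $2\pi r\sqrt{\eta(r)}$. As $|f|\leq\|f\|u$, we obtain $|E_rf|\leq4\sqrt{\eta(r)}\,\|f\|$ on $\C$. Now apply Schwarz's lemma to $E_rf-E_rf(0)$ on $D(0,r/2)$.
\end{proof}

\begin{lemma}\label{level}
Suppose, further, that $0$ is essential. Then, for each $r>0$ and $\delta\in(0,1)$, there exists $\lambda\in\Omega\cap D(0,r)$ with $u(\lambda)=\delta$.
\end{lemma}

\begin{proof}
Set $D=D(0,r)$, and let $V$ be a component of $\Omega\cap D$ containing a point at which $u<\delta$. It suffices to find a non-constant $\psi\in A$ with $\sup_V|\psi|=\|\psi\|$. For then $\sup_Vu=1$ by (\ref{mob}), and $V$ is connected.

Suppose first that $V$ is not dense in $D$. Then $D\cap\partial V$ separates $D$, and so it contains a continuum $K$ with more than one point. We have $K\cap\Omega=\emptyset$. Take $\psi$ to be a conformal map onto $\D$ from the component of $\widehat\C\setminus K$ that contains $\Omega$. Then $|\psi|\to1$ along each sequence in $V$ which tends to a point of $K$.

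Now suppose that $V$ is dense in $D$, so that $V=\Omega\cap D$. Take $f\in A$ with no analytic extension at $0$, and set $\psi=T_rf$. This is not constant on $\Omega$, because $f-\psi$ does extend. Choose $r'<r$ with $\operatorname{supp}\chi_r\subset D(0,r')$. By density, $|\psi|\leq\sup_V|\psi|$ on the circle $|z|=r'$. The same holds outside this circle by the maximum principle.
\end{proof}

\subsection{An intersection of two principal ideals}

\begin{theorem}\label{main}
Suppose that $\Omega$ has a boundary point $\xi$ which is essential and distinguished. Then there exists $F\in A$ such that the ideal $(Z-\xi)A\cap FA$ is not countably generated. In particular, $A$ is not coherent.
\end{theorem}

\begin{proof}
We may suppose that $\xi=0$. By Lemma \ref{level}, we can inductively choose $r_j\in(0,1)$ and $\lambda_j\in\Omega$ for $j\geq1$ such that
\[
8\sqrt{\eta(r_j)}\leq16^{-j},\quad|\lambda_j|<r_j/2,\quad u(\lambda_j)=2^{-j},\quad r_{j+1}\leq\min\{|\lambda_j|,r_j/16\}.
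\]
We write $\chi_j$ and $L_j$ for $\chi_{r_j}$ and $L_{r_j}$. Thus $\chi_j(\lambda_l)=1$ for $j\leq l$ and $\chi_j(\lambda_l)=0$ for $j>l$. On $\Omega$, define
\[
W=\sum_{j=1}^\infty4^j\chi_j,\qquad t_j(z)=16^{-j}\min\{1,2|z|/r_j\}.
\]
Then, for all $j,l\geq1$,
\begin{equation}\label{t}
|L_jf-\chi_jf|\leq\|f\|t_j\ \ (f\in M),\qquad Wt_j\leq1,\qquad t_j(\lambda_l)\leq16^{-l}.
\end{equation}
The first inequality is Lemma \ref{local}. The other two follow from the fact that $r_l\leq16^{j-l}r_j$ for $l\geq j$; for the second, note that
\[
16^jWt_j\leq\sum_{l\leq j}4^l+2\sum_{l>j}4^l16^{j-l}\leq2\cdot4^j.
\]

Take $G$ as in Lemma \ref{inner}, and set $k=\sum_j4^jL_jG$. The series converges locally uniformly on $\Omega$, and $|k-WG|\leq1$. Since $|Z|W\leq\sum4^jr_j<\infty$, the function $F=Zk$ belongs to $A$. Consider the ideal
\[
I=\{h\in A:hk\in A\},
\]
so that $FI=ZA\cap FA$. A function $h\in A$ belongs to $I$ exactly when
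\[
N(h):=\|h\|+\sup_\Omega W|Gh|<\infty.
\]

We \emph{claim} that $I\subset M$ and that
\begin{equation}\label{upper}
|h(\lambda_j)|\leq2\cdot8^{-j}N(h)\quad(h\in I,\ j\geq1).
\end{equation}
First take $h\in I\cap M$. Since $4^j\chi_j\leq W$, we have
\[
\|L_jh\|=\|GL_jh\|\leq\sup_\Omega\chi_j|Gh|+16^{-j}\|h\|\leq4^{-j}N(h).
\]
As $L_jh\in M$, it follows that
\[
|h(\lambda_j)|\leq u(\lambda_j)\|L_jh\|+16^{-j}\|h\|\leq2\cdot8^{-j}N(h).
\]
Now take any $h\in I$. Apply this estimate to $fh$, and take the supremum over $f$ in the unit ball of $M$. We obtain $2^{-j}|h(\lambda_j)|\leq2\cdot8^{-j}N(h)$. Hence $\varphi(h)=\lim h(\lambda_j)=0$, which proves the claim. In particular, $F\neq0$, and so the modules $I$ and $FI$ are isomorphic.

By (\ref{upper}), there is a linear map
\[
\Lambda:I\to\ell^\infty/c_0,\qquad\Lambda h=(8^jh(\lambda_j))_j+c_0.
\]
By (\ref{near}), $\Lambda(fh)=\varphi(f)\Lambda h$ for $f\in A$ and $h\in I$. Thus the range of $\Lambda$ is spanned by the image of any set of generators of $I$. Since $\ell^\infty/c_0$ has uncountable dimension, it remains to show that $\Lambda$ is surjective.

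Choose $f_j\in M$ with $\|f_j\|\leq2$ and $f_j(\lambda_j)=2^{-j}$. Given $(b_j)$ in the unit ball of $\ell^\infty$, set
\[
h=\sum_jb_j4^{-j}(L_jf_j-L_{j+1}f_j),\qquad h_0=\sum_jb_j4^{-j}(\chi_j-\chi_{j+1})f_j.
\]
Then $h\in A$ and $|h-h_0|\leq2\sum_j4^{-j}(t_j+t_{j+1})$. By (\ref{t}),
\[
W|h-h_0|\leq2\quad\text{and}\quad|h-h_0|(\lambda_l)\leq2\cdot16^{-l}.
\]
The functions $\chi_j-\chi_{j+1}$ are non-negative with sum at most $1$, and $W\leq6\cdot4^j$ wherever $\chi_j\neq\chi_{j+1}$. Hence $W|h_0|\leq12$, and so $h\in I$. Finally, $h_0(\lambda_l)=8^{-l}b_l$, and so $\Lambda h=(b_l)+c_0$.
\end{proof}

\begin{corollary}\label{mel}
Suppose that $H^\infty(\Omega)$ is coherent. Then the series {\rm(\ref{series})} diverges at every essential boundary point of $\Omega$.\qed
\end{corollary}

In the following example we check the hypotheses of Theorem \ref{main} directly.

\begin{example}\label{denjoy}
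For $n\geq1$, set $x_n=2^{-n}$, and take $\rho_n\in(0,x_n/16]$ with $\sum\rho_n/x_n<\infty$. Let $K_n$ be either $\overline{D(x_n,\rho_n)}$ or $[x_n-\rho_n,x_n+\rho_n]$, and set
\[
\Omega=\D\setminus\Big(\{0\}\cup\bigcup_nK_n\Big).
\]

(1) {\it The point $0$ is essential.} Let $\psi_n$ map $\widehat\C\setminus K_n$ conformally onto $\D$. If $\sum2^{-n}\psi_n$ extended analytically to a neighbourhood of $0$, then $\psi_n$ would extend to a bounded entire function for large $n$, which is impossible.

(2) {\it The point $0$ is distinguished.} Let $\Gamma$ consist of the circle $|\zeta|=3/4$ and the negatively oriented circles $|\zeta-x_n|=2\rho_n$. Suppose that $0<|z|<1/2$ and that $z$ lies in none of the discs $D(x_n,4\rho_n)$. For $f\in A$, the Cauchy integrals of $f$ at $z$ over the circles $|\zeta|=2x_n/3$ tend to zero, and so
\[
f(z)=\frac1{2\pi i}\int_\Gamma\frac{f(\zeta)}{\zeta-z}\,d\zeta.
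\]
Define $\varphi(f)$ by this formula with $z=0$. Then, for an absolute constant $C$,
\[
|f(z)-\varphi(f)|\leq C\|f\|v(z),\quad\text{where}\quad v(z)=|z|+\sum_n\frac{\rho_n}{x_n}\,\frac{|z|}{|z-x_n|}.
\]
Since $v(x)\to0$ as $x\to0$ along the negative real axis, $\varphi$ is a character. On each disc $D(x_n,4\rho_n)$ we have $v\geq3/16$, and so $u$ is at most a constant multiple of $v$ throughout $D(0,1/2)\setminus\{0\}$. The mean of $|z|/|z-x_n|$ over $D(0,r)$ is at most $2$, and it tends to $0$ with $r$ for each fixed $n$. Hence $\eta(r)\to0$.

(3) {\it The conclusion.} By Theorem \ref{main}, $H^\infty(\Omega)$ is not coherent. When each $K_n$ is an interval, the map $z\mapsto z+1/z$ takes $\Omega$ conformally onto the complement of a closed subset of the real line. Thus coherence can fail for a Denjoy domain, although the corona theorem holds for all such domains \cite{GJ}.\qed
\end{example}

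\section{The case of a disc with small holes}

\subsection{The domains}
Let $(a_j)$ be any sequence of distinct points of $\D$ with $|a_j|\to1$. Choose $d_j\in(0,2^{-j}]$ such that the discs $D_j=D(a_j,d_j)$ have pairwise disjoint closures contained in $\D$. In the case where $\sum(1-|a_j|)<\infty$, let $B$ be the Blaschke product with zeros $(a_j)$, and set $\beta_j=\min_{\partial D_j}|B|$; otherwise set $\beta_j=1$. Take any radii $r_j>0$ such that
\begin{equation}\label{small}
\sigma:=\sum_j\frac{r_j}{\beta_jd_j^{\,3}}\leq10^{-3}.
\end{equation}
Throughout this section,
\[
\Omega=\D\setminus\bigcup_j\overline{D(a_j,r_j)}\quad\text{and}\quad w_j=\frac{r_j}{Z-a_j}.
\]
Note that $|w_j|<1$ on $\Omega$, that $|w_j|\leq r_j/d_j$ off $D_j$, and that $\sum r_j/d_j\leq\sigma$.

\begin{theorem}\label{holes}
The following conditions are equivalent:

{\rm(a)} $H^\infty(\Omega)$ is coherent;

{\rm(b)} the intersection of any two principal ideals in $H^\infty(\Omega)$ is countably generated;

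{\rm(c)} $(a_j)$ is a finite union of interpolating sequences for $H^\infty(\D)$.
\end{theorem}

We have already noted that (a) implies (b). Both of the remaining implications use the following estimate. Let $v=\sum_{n\in\mathbb Z}\alpha_nw^n$ be a $\C^m$-valued analytic function on $\{1/4<|w|<1\}$ with $|v|\leq K$, and set $\Pi v=\sum_{n\geq1}\alpha_nw^n$. Since $|\alpha_n|\leq4^nK$ for $n\leq0$, we have $|v-\Pi v|\leq2K$ when $|w|\geq1/2$. By Schwarz's lemma,
\begin{equation}\label{Pi}
|\Pi v(w)|\leq3K|w|\quad(w\in\D).
\end{equation}

\subsection{The necessity of Carleson's condition}

\begin{proof}[Proof that {\rm(b)} implies {\rm(c)}]
Assume towards a contradiction that (b) holds and that $(a_j)$ is not a Carleson sequence. We proceed in four steps.

(1) {\it A subsequence.} We choose finite sets of points successively. At stage $k$, discard finitely many points, including those already chosen, so that the rest satisfy $1-|a_j|\leq2^{-k}$. For some dyadic arc $L_k$, the sum of $1-|a_j|$ over the remaining points in $Q(L_k)$ exceeds $k|L_k|$. By subdividing, we may suppose that $|L_k|\leq2^{-k}$. Choose finitely many of these points for which the sum lies between $k|L_k|$ and $(k+1)|L_k|$.

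Now retain a subsequence of stages along which $L_k$ tends to a point $\xi\in\T$. We obtain $J\subset\N$ such that $(a_j)_{j\in J}$ converges to $\xi$, satisfies the Blaschke condition, and is not a Carleson sequence. Let $B_J$ be its Blaschke product, and set
\[
I=\{h\in A:hB_J\in(\xi-Z)A\}.
\]
Since $B_JI=B_JA\cap(\xi-Z)A$, the ideal $I$ is generated by a sequence $h_1,h_2,\dots$. Below, all limits in $j$ are taken through $J$.

(2) {\it Laurent coefficients.} For $f\in A$, write $f=\sum_n\alpha_{j,n}(f)w_j^n$ on $\Omega\cap D_j$. Then $|\alpha_{j,n}(f)|\leq\|f\|$ for $n\geq0$, and $|\alpha_{j,n}(f)|\leq\|f\|(r_j/d_j)^{|n|}$ for $n<0$. Hence
\begin{equation}\label{leib}
\alpha_{j,1}(fh)=\alpha_{j,0}(f)\alpha_{j,1}(h)+\alpha_{j,1}(f)\alpha_{j,0}(h)+o(1)\quad(f,h\in A).
\end{equation}
For $i\geq1$, set $f^{[i]}=\sum_{n\geq1}\alpha_{i,n}(f)w_i^n$. This is analytic off the $i$th hole, and $|f^{[i]}|\leq3\|f\||w_i|$ by (\ref{Pi}). Thus $f^{[0]}=f-\sum_{i\geq1}f^{[i]}$ extends to a member of $H$. Set
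\[
\widetilde f=f^{[0]}+\sum_{i\geq1}f^{[i]}(\xi)\in H.
\]
By dominated convergence,
\[
\alpha_{j,0}(f)=f^{[0]}(a_j)+\sum_{i\geq1,\ i\neq j}f^{[i]}(a_j)=\widetilde f(a_j)+o(1).
\]

Take $h\in I$. Since $\sum d_i<\infty$, almost every radius meets only finitely many of the discs $D_i$. Taking radial limits in the inequality $|hB_J|\leq C|\xi-Z|$ gives
\[
\Big|h^{[0]}+\sum_{i\geq1}h^{[i]}\Big|\leq C|\xi-Z|\quad\text{almost everywhere on }\T.
\]
The series is continuous on $\T$, so the boundary function of $\widetilde h$ has essential limit $0$ at $\xi$. By Poisson's formula, $\widetilde h(a_j)\to0$. Thus (\ref{leib}) becomes
\begin{equation}\label{act}
\alpha_{j,1}(fh)=\widetilde f(a_j)\,\alpha_{j,1}(h)+o(1)\quad(f\in A,\ h\in I).
\end{equation}

(3) {\it A category argument.} For $\varepsilon\in\{\pm1\}^J$, set
\[
h_\varepsilon=(\xi-Z)\sum_{j\in J}\frac{\varepsilon_jw_j}{\xi-a_j}=\sum_{j\in J}\varepsilon_j\Big(w_j-\frac{r_j}{\xi-a_j}\Big).
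\]
Then $h_\varepsilon\in A$ and $\alpha_{j,1}(h_\varepsilon)=\varepsilon_j$ for $j\in J$. Further, $h_\varepsilon\in I$, because
\[
\frac{|B_Jw_j|}{|\xi-a_j|}\leq\frac{r_j}{(1-|a_j|)^2}\leq\frac{r_j}{d_j^{\,2}}\quad(j\in J).
\]
Let $X_N$ be the set of those $\varepsilon$ for which there exist $\phi_1,\dots,\phi_N\in H$, each of norm at most $N$, such that
\begin{equation}\label{signs}
\Big|\varepsilon_j-\sum_{i=1}^N\phi_i(a_j)\alpha_{j,1}(h_i)\Big|\leq\frac12\quad(j\in J,\ j\geq N).
\end{equation}
These sets increase with $N$, they are closed by Montel's theorem, and they cover $\{\pm1\}^J$ by (\ref{act}). By Baire's theorem, one of them contains a set specified by fixing finitely many coordinates. Since membership of $X_N$ does not depend on the coordinates with $j<N$, it follows that $X_N=\{\pm1\}^J$ for some $N$.

(4) {\it Averaging.} We finish with a device which is familiar in interpolation theory. Let $J_0$ be a finite subset of $\{j\in J:j\geq N\}$. For each $\varepsilon\in\{\pm1\}^{J_0}$, choose $\phi_1^\varepsilon,\dots,\phi_N^\varepsilon$, of norm at most $N$, satisfying (\ref{signs}) for $j\in J_0$. Let $\psi_{ij}$ be the mean of $\varepsilon_j\phi_i^\varepsilon$ over $\varepsilon$, and set $K=\sum_{i\leq N}\|h_i\|^2$.

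By Bessel's inequality, $\sum_{i,j}|\psi_{ij}|^2\leq N^3$ on $\D$. By (\ref{signs}), we have $|\sum_i\psi_{ij}(a_j)\alpha_{j,1}(h_i)|\geq1/2$, and so $4K\sum_i|\psi_{ij}(a_j)|^2\geq1$. Hence, for $g\in H^2$,
\[
\sum_{j\in J_0}(1-|a_j|^2)|g(a_j)|^2\leq4K\sum_{i,j}\|\psi_{ij}g\|_2^2\leq4KN^3\|g\|_2^2.
\]
The bound is independent of $J_0$, so $(a_j)_{j\in J}$ is a Carleson sequence. This is the required contradiction.
\end{proof}

\subsection{Relations and flat bundles}
By a \emph{flat bundle} we mean a holomorphic vector bundle $E$ of finite rank whose transition functions are locally constant and unitary. The bounded analytic sections of $E$ over $\Omega$ form an $A$-module, $H^\infty(\Omega,E)$. The passage from invariant subspaces to such bundles is classical; compare \cite{AD}.

\begin{lemma}\label{flat}
Each non-zero module of relations over $A$ is isomorphic to $H^\infty(\Omega,E)$ for some flat bundle $E$.
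\end{lemma}

\begin{proof}
Take $f_1,\dots,f_n\in A$, and let $\pi:\D\to\Omega$ be the universal covering map. By the Beurling--Lax--Halmos theorem \cite{He},
\[
\Big\{s\in(H^2)^n:\sum(f_i\circ\pi)s_i=0\Big\}=\Theta\,(H^2)^m
\]
for an $n\times m$ matrix $\Theta$ over $H$ with isometric boundary values, and $\Theta$ is unique up to a constant unitary factor on the right. Each covering transformation $\tau$ maps this subspace onto itself by composition. Hence $\Theta\circ\tau=\Theta U_\tau^{-1}$, where $\tau\mapsto U_\tau$ is a unitary representation. The function $\Theta v$ is bounded and invariant under all $\tau$ if and only if $v$ is bounded and $v\circ\tau=U_\tau v$ for all $\tau$. These $v$ are the bounded sections of the flat bundle defined by the representation.
\end{proof}

Let $E$ be a flat bundle of rank $m$ over $\Omega$. When working near $a_j$, we write $\zeta=z-a_j$. Diagonalize the monodromy around the $j$th hole. In the resulting multi-valued orthonormal frame, the sections of $E$ over $\Omega\cap D_j$ are the functions $\zeta^{P_j}v(\zeta)$, where $v$ is single-valued and $P_j$ is a diagonal matrix with entries in $[0,1)$. This description extends $E$ to a flat bundle over $\D^*=\D\setminus\{a_j:j\in\N\}$. By allowing those $v$ that are analytic at $0$, we extend it further to a holomorphic bundle $\overline E$ over $\D$. Note that
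\begin{equation}\label{P}
\|\zeta^{P_j}\|\leq1\quad\text{and}\quad\|\zeta^{-P_j}\|\leq1/|\zeta|\qquad(0<|\zeta|\leq1).
\end{equation}

\begin{lemma}\label{frame}
Suppose that $\sum(1-|a_j|)<\infty$. Then there is a holomorphic trivialization $e:\D\times\C^m\to\overline E$ such that
\[
\|e(z)\|\leq1\quad\text{and}\quad\|e(z)^{-1}\|\leq1/|B(z)|\qquad(z\in\D^*).
\]
\end{lemma}

\begin{proof}
Every holomorphic vector bundle over $\D$ is trivial \cite[\S30]{Fo}; fix a trivialization $e_0$ of $\overline E$. Take $R<1$ such that no $a_j$ has modulus $R$. On the circle $|z|=R$, the matrix function $e_0^*e_0$ is smooth and positive definite. It therefore equals $X^*X$, where $X$ and $X^{-1}$ are continuous on $\overline{D(0,R)}$ and analytic inside \cite{CG}. Set $e_R=e_0X^{-1}$, which is unitary on the circle.

Let $B_R$ be the finite Blaschke product for $D(0,R)$ whose zeros are the $a_j$ in that disc. Then $|B_R|\geq|B|$ on $D(0,R)$. The functions $\|e_R\|$ and $\|B_Re_R^{-1}\|$ are subharmonic off the points $a_j$, bounded near these points by (\ref{P}), and equal to $1$ on the circle. Hence both are at most $1$, and so $e_R$ satisfies the required bounds on $D(0,R)\cap\D^*$.

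It follows that the matrices $e_0^{-1}e_R$ and their inverses are bounded on each compact subset of $\D^*$ as $R\to1$. By the maximum principle, the same is true on compact subsets of $\D$. Montel's theorem now gives $e$.
\end{proof}

\subsection{The sufficiency of Carleson's condition}

\begin{proof}[Proof that {\rm(c)} implies {\rm(a)}]
By Lemmas \ref{flat} and \ref{frame}, it suffices to show that the $A$-module
\[
S=\Big\{v:\Omega\to\C^m\text{ analytic}:\ \|v\|_S:=\sup_\Omega|ev|<\infty\Big\}
\]
is finitely generated. We have $A^m\subset S$, and $|Bv|\leq\|v\|_S$ for $v\in S$. We write $H^{(m)}$ for the direct sum of $m$ copies of $H$.

(1) {\it Generators at the holes.} Near $\overline{D_j}$ we have $e=\zeta^{P_j}C_j(\zeta)$, where $C_j$ is analytic and invertible. By (\ref{P}) and the maximum principle,
\[
\|C_j\|\leq1/d_j\quad\text{and}\quad\|C_j^{-1}\|\leq1/\beta_j\qquad(|\zeta|\leq d_j).
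\]
Let $Q_j$ be the Taylor polynomial of degree one of $C_j^{-1}$ at $0$. By Cauchy's estimates, $\|Q_j(\zeta)\|\leq(1+|\zeta|/d_j)/\beta_j$ for all $\zeta$. Since $C_jQ_j-1$ has a double zero at $0$, it follows that
\[
\|C_jQ_j-1\|\leq\frac{3|\zeta|^2}{\beta_jd_j^{\,3}}\qquad(|\zeta|\leq d_j).
\]
Define matrix functions on $\Omega$ by
\[
\Phi_j=Q_j(Z-a_j)\,r_j^{-P_j}w_j^2,\qquad\Phi=\sum_j\Phi_j.
\]
Off $D_j$ we have $\|\Phi_j\|\leq2r_j/(\beta_jd_j^{\,2})$. On $\Omega\cap D_j$, write $w_j^{2-P_j}$ for $w_j^2(\zeta/r_j)^{P_j}$, a matrix of norm at most $1$. There,
\[
e\Phi_j-w_j^{2-P_j}=\zeta^{P_j}(C_jQ_j-1)r_j^{-P_j}w_j^2
\]
has norm at most $3r_j/(\beta_jd_j^{\,3})$. Hence $\|e\Phi\|\leq2\sigma$ off $\bigcup D_j$, and
\begin{equation}\label{Phi}
\|e\Phi-w_j^{2-P_j}\|\leq3\sigma\quad\text{on }\Omega\cap D_j.
\end{equation}
In particular, the $m$ columns of $\Phi$ belong to $S$.

(2) {\it Reduction to double poles.} Let $\mathcal G$ be the Banach space of bounded sequences $g=(g_j)$ in $H^{(m)}$ with $g_j(0)=0$ for each $j$. For $g\in\mathcal G$, set $\widehat g=\sum_jg_j(w_j)\in A^m$. Then $|\widehat g|\leq2\|g\|$ on $\Omega$, and $|\widehat g-g_j(w_j)|\leq\sigma\|g\|$ on $\Omega\cap D_j$.

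For $v\in S$, the function
\[
w_j^{P_j-2}ev=w_j^{-2}r_j^{P_j}C_jv
\]
is single-valued on the annulus $1/4<|w_j|<1$, where $\|w_j^{P_j-2}\|\leq16$. Regard it as a function of $w_j$, and define
\[
T:S\to\mathcal G,\qquad Tv=\big(\Pi(w_j^{P_j-2}ev)\big)_j.
\]
By (\ref{Phi}), on this annulus we have
\[
|w_j^{P_j-2}e\Phi\widehat g-g_j(w_j)|\leq(16\cdot3\sigma\cdot2+\sigma)\|g\|=97\sigma\|g\|.
\]
By (\ref{small}) and (\ref{Pi}), $\|T(\Phi\widehat g)-g\|\leq\|g\|/2$. Thus $g\mapsto T(\Phi\widehat g)$ is an invertible operator on $\mathcal G$, and so $S=\Phi A^m+\ker T$.

Suppose that $Tv=0$. Then $\zeta^2v$ extends analytically over each hole. Since $B^2v$ is bounded on $\Omega$, it extends to a member of $H^{(m)}$. Hence
\[
S=\Phi A^m+B^{-2}Y,\quad\text{where}\quad Y=\{y\in H^{(m)}:y/B^2\in S\}.
\]
It remains to show that $Y$ is finitely generated as an $H$-module.

(3) {\it Generators of $Y$.} Set $\|y\|_Y=\|y/B^2\|_S$; this norm dominates the uniform norm on $\D$. By (c), $B^2=B_1\cdots B_p$, where each $B_i$ is a Blaschke product whose zeros are simple and form an interpolating sequence. Set
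\[
Y_i=Y\cap B_1\cdots B_iH^{(m)}\quad(0\leq i\leq p).
\]
Then $Y_0=Y$, and $Y_p=B^2H^{(m)}$ is finitely generated. We shall show that each quotient $Y_{i-1}/Y_i$ has $m$ generators.

Fix $i$, and let $a$ range over the zeros of $B_i$. By P.~Beurling's theorem \cite[Chapter VII, \S2]{G}, there are $p_a\in H$ such that $p_a(a)=1$, such that $p_a$ vanishes at the other zeros of $B_i$, and such that $\sum_a|p_a|$ is bounded on $\D$. The linear maps
\[
\rho_a:Y_{i-1}\to\C^m,\qquad\rho_a(y)=\Big(\frac y{B_1\cdots B_{i-1}}\Big)(a),
\]
are bounded, and their common kernel is $Y_i$. Give the range of $\rho_a$ the quotient norm, and lift an Auerbach basis of it, adding zeros if necessary. We obtain $y_{a,1},\dots,y_{a,m}\in Y_{i-1}$, each of norm at most $2$, such that every $y\in Y_{i-1}$ satisfies
\[
\rho_a(y)=\sum_{l=1}^mc_{a,l}\,\rho_a(y_{a,l})\quad\text{for some }c_{a,l}\text{ with }|c_{a,l}|\leq\|y\|_Y.
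\]
Set $y_l=\sum_ap_ay_{a,l}$. The series converges pointwise and boundedly on $\D$, also after division by $B_1\cdots B_{i-1}$, and $|ey_l/B^2|\leq2\sum_a|p_a|$ on $\Omega$. Thus $y_l\in Y_{i-1}$ and $\rho_a(y_l)=\rho_a(y_{a,l})$ for each $a$. For $y$ as above, it follows that
\[
y-\sum_{l=1}^m\Big(\sum_ac_{a,l}\,p_a\Big)y_l\in Y_i,
\]
and the coefficients belong to $H$. This completes the proof of Theorem \ref{holes}.
\end{proof}

We show finally that the obstruction in Theorem \ref{main} is not the only one.

\begin{example}
Take radii which satisfy (\ref{small}). When $a_j=1-2^{-j}$, the centres form an interpolating sequence, and so $H^\infty(\Omega)$ is coherent. When $a_j=1-(j+1)^{-2}$, the centres do not form a Carleson sequence, and so $H^\infty(\Omega)$ is not coherent.

Neither domain has a distinguished boundary point. For take $\xi\in\partial\Omega$, and set $\psi=Z$ if $\xi\in\T$ and $\psi=w_j$ if $\xi$ is on the $j$th hole. Then $\|\psi\|=1$ and $|\psi|\to1$ at $\xi$. If $\xi$ were distinguished, we should have $|\varphi(\psi)|=1$, contrary to the remark before (\ref{mob}).\qed
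\end{example}

We do not know a geometric condition which characterizes the coherence of $H^\infty(\Omega)$ among all plane domains.

\end{document}
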